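\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.6cm,right=2.6cm,top=3.1cm,bottom=3.1cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}

\title[Asymptotic stability of smooth solitary waves]{Asymptotic stability of smooth solitary waves for the $b$-family of Camassa-Holm equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the smooth solitary waves of the $b$-family of Camassa-Holm equations on a nonzero constant background are asymptotically stable, for every $b>1$ and every wave speed. The same holds for ordered trains of any number of waves. The perturbation of the momentum variable need only be small in $H^1(\R)$, and convergence takes place in $H^1$ away from the region swept by linear waves. For a single wave and exponentially localized perturbations, we also obtain an asymptotic phase and an exponential rate. Integrability is not used. The main step is an exact virial identity that excludes embedded eigenvalues at all amplitudes.
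\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the long-time behavior of perturbed smooth solitary waves of the $b$-family
\begin{equation}\label{bCH}
m_t+um_x+bu_xm=0,\qquad m=u-u_{xx},
\end{equation}
where $b>1$, $u(t,x)$ is a real velocity and $m$ is the momentum variable. The family \cite{DHH} contains the Camassa-Holm equation ($b=2$) \cite{CH} and the Degasperis-Procesi equation ($b=3$) \cite{DP}. These are its only members known to be integrable.

Like the modified Camassa-Holm (mCH) and Novikov equations, \eqref{bCH} has smooth solitary waves on a constant background $k>0$. The orbital stability of such waves is now well understood. After the integrable cases \cite{CS,LLW}, Lafortune and Pelinovsky \cite{LP} derived a stability criterion for all $b>1$ from conserved functionals of $m$, and Long and Liu \cite{LL} verified it. This scheme was applied to the Novikov equation in \cite{EJL} and to the mCH equation by Deng, Lafortune and Liu \cite{DLL}; see \cite{DLL2,LTT} for mCH multi-solitons. It shows that a perturbed wave keeps its shape approximately. It does not tell us whether the wave sheds the perturbation and settles down to an exact solitary wave.

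The available answers to that question rely on integrability. For mCH there are Riemann-Hilbert asymptotics for decaying data \cite{BKS,YTL}. For $b=2$, Chen, Lan, Liu and Wang \cite{CLLW} proved the asymptotic stability of smooth solitons and their trains through the completeness of squared eigenfunctions. For $b=3$, S.~Deng, Johnson and Lafortune \cite{DJL} proved decay of the linearized flow and left the nonlinear problem open. To our knowledge, neither linear nor nonlinear asymptotic stability of these waves was known for any other $b>1$. The results of \cite{Mo18,Mo19} on peakons and of \cite{WLW} on leftons concern different waves, on a zero background.

We answer the question for all $b>1$. As in \cite{LP,DLL}, the phase space is
\[
X_k:=\{m:\ m-k\in H^1(\R),\ m(x)>0\text{ for all }x\in\R\}.
\]
For each $c>(b+1)k$ there is a unique even solitary wave profile $\mu_c\in X_k$ of speed $c$ \cite[Theorem 1]{LP}. For $\mathbf c=(c_1,\dots,c_N)$ and $\mathbf x=(x_1,\dots,x_N)$ we denote the corresponding train by
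\[
\cT(\mathbf c,\mathbf x):=k+\sum_{j=1}^N\big(\mu_{c_j}(\cdot-x_j)-k\big).
\]
The group velocities of linear waves on the background fill the interval $[(1-b/8)k,(1+b)k]$. Accordingly, for $\theta>0$ we put
\[
\mathcal C_\theta(t):=\big[\big((1-b/8)k-\theta\big)t,\ \big((1+b)k+\theta\big)t\big].
\]
Every $m_0\in X_k$ generates a unique solution $m\in C([0,\infty),X_k)$ (Proposition \ref{wp}). Our main results are the following two theorems.

\begin{theorem}\label{th1}
Let $b>1$, $k>0$, $N\ge1$ and $(b+1)k<c_1<\dots<c_N$. For every $\varepsilon>0$ and $0<\theta<c_1-(b+1)k$ there exist $\delta,L>0$ with the following property. If $m_0\in X_k$ satisfies
\[
\|m_0-\cT(\mathbf c,\mathbf x^0)\|_{H^1}<\delta,\qquad x^0_{j+1}-x^0_j>L\quad(1\le j<N),
\]
then there are speeds $c_j^+$ and $C^1$ functions $x_j(t)$ such that
\begin{equation}\label{orb}
\sup_{t\ge0}\|m(t)-\cT(\mathbf c,\mathbf x(t))\|_{H^1}<\varepsilon,\qquad |c_j^+-c_j|<\varepsilon,
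\end{equation}
and
\begin{equation}\label{asy}
\lim_{t\to\infty}\dot x_j(t)=c_j^+,\qquad
\lim_{t\to\infty}\|m(t)-\cT(\mathbf c^+,\mathbf x(t))\|_{H^1(\R\setminus\mathcal C_\theta(t))}=0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
Let $b>1$, $k>0$ and $c>(b+1)k$. For every sufficiently small $a>0$ there exist $\delta,\beta>0$ with the following property. If $m_0\in X_k$, $\|m_0-\mu_c\|_{H^1}<\delta$ and $e^{ax}(m_0-k)\in H^1(\R)$, then there are $c^+$, $x^+$ and $C$ such that
\[
\big\|e^{ax}\big(m(t,x+c^+t+x^+)-\mu_{c^+}(x)\big)\big\|_{H^1}\le Ce^{-\beta t},\qquad t\ge0 .
\]
\end{theorem}

\begin{remark}
No value of $b$ or of the speeds is excluded, and the waves may be arbitrarily close to the peakon limit. By comparison, the Evans function analysis of the BBM equation in \cite{MW} leaves out a discrete set of speeds.
\end{remark}

\begin{remark}
The number $\delta$ in Theorem \ref{th1} must depend on $\theta$. Indeed, a wave with speed slightly above $(b+1)k$ is a small perturbation in $H^1$, and the theorem with $N+1$ waves shows that it survives.
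\end{remark}

\begin{remark}
For $b=3$, Theorem \ref{th2} is the nonlinear counterpart of \cite{DJL}. For $b=2$, Theorem \ref{th1} and the results of \cite{CLLW} do not contain each other. There, smallness and convergence are measured in the weaker $H^1$ norm of $u$, while $m_0-k$ is assumed to be a nonnegative finite measure. Here $m_0-k$ may change sign and need not be integrable.
\end{remark}

The proof has three ingredients. First, we use the mass coordinate $dy=m^{1/b}dx$, that is, the reciprocal transformation of \cite{DHH}. It turns \eqref{bCH} into an ordinary differential equation in $H^1$, so no derivative is lost. Second, we show that the linearized operator has no nonzero imaginary eigenvalue in the weighted spaces of Pego and Weinstein \cite{PW}. This is the step for which \cite{CLLW,DJL} use integrability. We deduce it from Proposition \ref{virial}, which is the main new point. Its model is the virial identity of Martel and Merle \cite{Ma,MM} for generalized KdV equations, whose weight is the logarithmic derivative of the profile. Our identity is taken at the level of $\eta-\eta_{xx}$, with a different weight, and its positivity comes from the structure of the $b$-family. Third, we couple a weighted energy estimate with a resolvent estimate. This is close in spirit to the virial--Kato method, which Cuccagna, Del Santo and Maeda \cite{CDM} recently applied to generalized BBM equations. Our treatment of trains follows \cite{MMT,EM}.

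Section \ref{s2} introduces the mass coordinate and proves well-posedness. Section \ref{s3} studies the solitary waves and the linearized operator. The theorems are proved in Section \ref{s4}, and the conservation laws are checked in Appendix \ref{app}. By the scaling $m\mapsto km(kt,x)$, \emph{we assume from now on that $k=1$}.

\section{Well-posedness}\label{s2}

In this section we rewrite \eqref{bCH} in the mass coordinate. For $w\in H^1(\R)$ set
\[
h(w)=\frac{e^{(1-b)w}-1}{b-1}+e^w-1,\qquad d_w(y,y')=\Big|\int_y^{y'}e^{w}\Big|,
\]
and
\begin{align*}
U[w](y)&=-\frac12\int_\R e^{-d_w(y,y')}h'(w(y'))\,dy',\\
V[w](y)&=\frac12\int_\R\operatorname{sgn}(y-y')\,e^{-d_w(y,y')}h'(w(y'))\,dy'.
\end{align*}
Differentiation gives
\begin{equation}\label{UV}
U_y=e^wV,\qquad V_y=e^wU+h'(w).
\end{equation}
If $x_y=e^w$ and $m(x(y))=e^{-bw(y)}$, then $(m-1)\,dx=-h'(w)\,dy$. Hence $u=1+U$ and $u_x=V$ at the point $x(y)$. Since $h(w)=\frac b2w^2+O(w^3)$, we also have
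\begin{equation}\label{lin0}
DU[0]=-bK,\qquad DV[0]=-b\,\partial_yK,\qquad K:=(1-\partial_y^2)^{-1}.
\end{equation}

\begin{lemma}\label{kernel}
Let $M>0$, $0<\nu\le e^{-M}/12$ and $\cK v:=e^{-3\nu|\cdot|}*|v|$. If $\|w\|_\infty\le M$, then pointwise
\[
|U[w]|\le C\cK w,\quad |DU[w]v|\le C\cK v,\quad
|D^2U[w](v_1,v_2)|\le C\big(\cK(v_1v_2)+\cK v_1\,\cK v_2\big).
\]
The same bounds hold for $V$.
\end{lemma}

\begin{proof}
We have $d_w\ge12\nu|y-y'|$ and $|h'(w)|\le C|w|$. A derivative in the direction $v$ that falls on $h'$ produces a factor $O(|v(y')|)$. One that falls on $d_w$ produces a factor bounded by $C|\int_y^{y'}|v||\le Ce^{3\nu|y-y'|}\cK v(y)$. The second derivative of $d_w$ obeys this bound with $v=v_1v_2$. Integrating in $y'$ gives the result.
\end{proof}

Note that $(\cK v)^2\le C\cK(v^2)$. Also, $\cK$ is bounded on $L^r(\chi\,dy)$ for $r\geq1$ whenever $\chi>0$ and $|\chi'|\le\nu\chi$. We use two conserved integrals, which are combinations of those in \cite{LP}:
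\[
F(w)=\int_\R f(w)\,dy,\quad f(w):=\tfrac12w_y^2+\tfrac12(e^w-1)^2,\qquad H(w)=\int_\R h(w)\,dy .
\]
For $|w|\le M$ the density $f(w)$ is comparable to $w^2+w_y^2$.

\begin{proposition}\label{wp}
For every $m_0\in X_1$, equation \eqref{bCH} has a unique solution $m\in C([0,\infty),X_1)$. Define $x(t,y)$ by $x_t=u(t,x)$ and $\int_0^{x(0,y)}m_0^{1/b}=y$. Then $w=\log x_y$ belongs to $C^1([0,\infty),H^1)$, is bounded in $H^1$, and satisfies
\begin{equation}\label{weq}
w_t=V[w],\qquad x_t=1+U[w],\qquad m(t,x(t,y))=e^{-bw(t,y)} .
\end{equation}
Moreover, for $t\ge1$,
\begin{equation}\label{xy}
x(t,y)=y+t+O\big(\sqrt t+\sqrt{|y|}\big).
\end{equation}
\end{proposition}

\begin{proof}
For a solution in $C([0,T],X_1)$ the map $(t,y)\mapsto(t,x)$ is a $C^1$ diffeomorphism, and $m\in H^1_{\rm loc}$ in space-time. The chain rule gives $\partial_t(m(t,x)x_y^b)=0$, and \eqref{weq} follows. Conversely, given a solution of $w_t=V[w]$, define $x$ and $m$ by the other two equations in \eqref{weq}. Then $x_y=e^w$ by \eqref{UV}, and $m$ solves \eqref{bCH}. It is continuous in $X_1$, because composition with uniformly bi-Lipschitz maps that converge locally uniformly is strongly continuous on $L^2$.

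By Lemma \ref{kernel} and \eqref{UV}, $V:H^1\to H^1$ is Lipschitz on bounded sets. This gives local existence and uniqueness. The functional $F$ is conserved (Appendix \ref{app}) and $e^w-1-w\le\int|e^w-1||w_y|\le F(w)$. Thus $w$ is bounded in $L^\infty$, hence in $H^1$, and the solution is global.

Finally, $D=x-y-t$ has $D_y=e^w-1$ and $D_t=U$ bounded in $L^2(dy)$. So $|D(t,y)-D(t,y')|\le C|y-y'|^{1/2}$, and the mean of $D(t,\cdot)-D(0,\cdot)$ over $[0,t]$ is $O(\sqrt t)$. This proves \eqref{xy}.
\end{proof}

\section{Smooth solitary wave solutions}\label{s3}

We first describe the waves and their variational properties. We then prove the virial identity and derive a space-time estimate for the linearized equation. In this section, primes on functions of $x$ denote $d/dx$.

\subsection{Existence of smooth solitary wave solutions}
For $0\le\psi<1$ define
\[
p=1-\psi,\qquad Q=p^{-b}-1,\qquad I=\int_0^\psi Q=\frac{p^{1-b}-1}{b-1}-\psi,\qquad S=\frac{2I}{\psi^2}.
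\]
The function $S$ has positive Taylor coefficients and is a diffeomorphism from $[0,1)$ onto $[b,\infty)$. For $0<\psi<1$ we have
\begin{equation}\label{alg}
pQ=(b-1)I+b\psi,\qquad \Delta:=\psi Q-2I>0,\qquad (b-1)IQ_\psi\le bQ^2 .
\end{equation}
The first relation is immediate, and the second holds because $Q$ is strictly convex. The third follows from
\[
bQ^2-(b-1)IQ_\psi=b\,p^{-b-1}\big(p^{b+1}-(b+1)p+b\big)\ge0 .
\]

Let $s=c-1>b$ and $\kappa=\sqrt{1-b/s}$. The equations
\begin{equation}\label{prof}
\psi-\psi''=Q(\psi)/s=:g,\qquad \psi'^2=\psi^2\big(1-S(\psi)/s\big)
\end{equation}
have a unique even homoclinic solution $0<\psi(x)<1$. It is decreasing for $x>0$ and comparable to $e^{-\kappa|x|}$. Substitution in \eqref{bCH} shows that $u=1+s\psi$, $m=p^{-b}$ is a wave of speed $c$, so $\mu_c=p^{-b}$.

In the coordinate $y=\int_0^xdx/p$ the profile is $W=W_s=\log p$, and
\begin{equation}\label{Weq}
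U[W]=s\psi,\qquad V[W]=s\psi'=-sW_y,\qquad h(W)=I,\qquad h'(W)=-pQ .
\end{equation}
Thus $W_s(y-st)$ solves $w_t=V[w]$. By \eqref{UV},
\begin{equation}\label{EL}
s\big(-W_{yy}+e^W(e^W-1)\big)=h'(W),\qquad\text{that is,}\qquad sF'(W)=H'(W).
\end{equation}
The origin is a saddle point of \eqref{EL}. By the stable manifold theorem, $W_s$ is smooth in $(s,y)$ and its derivatives decay exponentially in $y$, locally uniformly in $s$.

\subsection{Variational characterization}
The next lemma is the Vakhitov-Kolokolov condition, first verified for all $b>1$ in \cite{LL}. We include a short proof in our normalization.

\begin{lemma}\label{VK}
For every $s>b$ we have $\frac{d}{ds}F(W_s)>0$.
\end{lemma}

\begin{proof}
By \eqref{EL} it suffices to treat $H(W_s)$. Regard $\Phi=I^2/(p\Delta)$ as a function of $S$. It is smooth on $[b,\infty)$ and $\Phi(b)=0$. Since $dS/S=\Delta\,d\psi/(\psi I)$,
\[
H(W_s)=2\int_0^{\psi(0)}\frac{I\,d\psi}{p\psi\sqrt{1-S/s}}=2\int_{b/s}^1\frac{\Phi(s\tau)\,d\tau}{\tau\sqrt{1-\tau}} .
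\]
It remains to show that $\Phi$ has positive derivative. From \eqref{alg},
\[
(p\Delta)_\psi=(3-b)I+(b-1)\psi Q=rIQ,\qquad r:=\frac{3-b}{Q}+\frac{(b-1)\psi}{I},
\]
and
\[
r_\psi=(b-3)\frac{Q_\psi}{Q^2}-(b-1)\frac{\psi Q-I}{I^2}\le\frac1I\Big(\frac{b\max(b-3,0)}{b-1}-(b-1)\Big)<0 .
\]
Hence $p\Delta=\int_0^\psi rIQ>rI^2/2$, and $(p\Delta/I^2)_\psi=Q(rI^2-2p\Delta)/I^3<0$.
\end{proof}

Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(dy)$. The Hessian $\cL_s=(sF-H)''(W_s)$ is a Schr\"odinger operator with essential spectrum $[s-b,\infty)$. Its kernel is spanned by $W_y$, which has one zero, so it has exactly one negative eigenvalue. Also $\cL_s\partial_sW=-F'(W)$. By Lemma \ref{VK} and \cite[Theorem 3.3]{GSS}, $\cL_s$ is therefore coercive in $H^1$ on the orthogonal complement of $F'(W)$ and $W_y$. Equivalently,
\begin{equation}\label{coer}
\langle\cL_s\sigma,\sigma\rangle\ge c_*\|\sigma\|_{H^1}^2-C\langle F'(W),\sigma\rangle^2-C\langle W_y,\sigma\rangle^2,\qquad\sigma\in H^1 .
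\end{equation}
Here and below $c_*$ denotes a positive constant.

\subsection{A virial identity}
In the variable $x$ the Hessian corresponds to the operator
\[
\cN\sigma=-(p\sigma')'+\Big(1-2\psi-\frac{1+(b-1)\mu_c}{s}\Big)\sigma .
\]
Differentiating $p\psi''=p\psi-pQ/s$ and using \eqref{alg}, we see that $\cN\psi'=0$.

\begin{proposition}\label{virial}
For all $s>b>1$ there are strictly positive functions $A_0,A_1$ on $\R$ with the following property. Let $\eta\in C^3(\R)$ be real with $\eta,\eta',\eta'',\eta'''=O(e^{-\kappa|x|})$, and let $\Theta=\psi\eta'-\psi'\eta$. Then
\begin{equation}\label{vir}
\int_\R\frac{\psi'}{\psi-\psi''}\,(\eta-\eta'')\,\cN\eta'\,dx=\frac12\int_\R\big(A_1\Theta'^2+A_0\Theta^2\big)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
\gamma=-\frac{\psi'}\psi,\qquad E=\frac{pg}{\psi},\qquad \Gamma=\frac{1+E_\psi}{g},\qquad \Xi=\frac{\Theta'}{\psi g}.
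\]
On functions of $\psi$ we have $\partial_x=-\gamma\psi\,\partial_\psi$. From $\Theta'=g\eta-\psi(\eta-\eta'')$ and $\cN\psi'=0$ we get
\[
\frac{\eta-\eta''}{g}=\frac\eta\psi-\Xi,\qquad
\psi'\cN\eta'=-\big(p(\psi'\eta''-\psi''\eta')\big)'=-\Big(\frac p\psi(\psi'\Theta'-\psi''\Theta)\Big)' .
\]
Since $\Theta,\Theta'=O(\psi^2)$ and $\Xi=O(1)$, no boundary terms arise below. The left side of \eqref{vir} equals
\[
\int\frac p\psi(\psi'\Theta'-\psi''\Theta)\Big(\frac{\Theta}{\psi^2}-\Xi'\Big)=B_1+B_2+B_3,
\]
where, using $p'=-\psi'$,
\begin{align*}
B_1&=\int\frac p{\psi^3}(\psi'\Theta'-\psi''\Theta)\Theta
=-\int\Big[\frac12\Big(\frac{p\psi'}{\psi^3}\Big)'+\frac{p\psi''}{\psi^3}\Big]\Theta^2
=\frac12\int\Big(\frac{3p\gamma'}{\psi^2}+\frac{\gamma^2}{\psi}\Big)\Theta^2,\\
B_2&=-\int pg\psi'\,\Xi\,\Xi'=\frac12\int(pg\psi')'\,\Xi^2,\\
B_3&=\int\frac{p\psi''}{\psi}\Theta\,\Xi'=-\int pg\psi''\,\Xi^2+\frac12\int(\gamma\Gamma)'\,\Theta^2 .
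\end{align*}
In the last line we used $(p\psi''/\psi)'=(p-E)'=\psi g\gamma\Gamma$. Now $(pg\psi')'-2pg\psi''=(pg)^2(\gamma/E)'$. Hence \eqref{vir} holds with
\[
A_1=\frac{p^2}{\psi^2}\Big(\frac{\gamma'}{E}+\frac{\gamma^2\psi E_\psi}{E^2}\Big),\qquad
A_0=\gamma'\Big(\frac{3p}{\psi^2}+\Gamma\Big)+\frac{\gamma^2}{\psi}\big(1-\psi^2\Gamma_\psi\big).
\]

We turn to the signs. By \eqref{prof} and \eqref{alg},
\[
\gamma'=\frac{\Delta}{s\psi^2}>0,\qquad E=\frac1s\Big(b+(b-1)\frac I\psi\Big)>0,\qquad E_\psi=\frac{(b-1)(\psi Q-I)}{s\psi^2}>0 .
\]
So $A_1>0$ and $\Gamma>0$. Finally,
\[
\Gamma=\frac sQ+(b-1)\Big(\frac1\psi-\frac{I}{\psi^2Q}\Big),
\]
and the two inequalities in \eqref{alg} give
\[
1-\psi^2\Gamma_\psi=1+\frac{s\psi^2Q_\psi}{Q^2}+(b-1)\Big(2-\frac{2I}{\psi Q}\Big)-\frac{(b-1)IQ_\psi}{Q^2}\ge1+(b-1)-b=0 .
\]
Thus $A_0>0$.
\end{proof}

\subsection{Spectral properties of the linearized operator}
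Fix $s_j=c_j-1$ and $M=2+2\sum_j\|W_{s_j}\|_\infty$. Take $\nu$ as in Lemma \ref{kernel}. Decrease it so that, for $s$ near any $s_j$, we have $\nu\le\kappa e^{-M}$, and $W_s$ and its derivatives in $(s,y)$ of order at most two are $O(e^{-2\nu|y|})$. For $0<a\le\nu/4$ set
\[
\|v\|_a=\|e^{ay}v\|_{L^2},\qquad \ell(v)^2=\int_\R e^{-\nu|y|}|v|^2dy\le\|v\|_a^2 ,
\]
and let $L^2_a$, $H^1_a$ be the spaces with weight $e^{ay}$. We have
\[
\cK v\le Ce^{\nu|y|}\ell(v),\qquad \cK W\le Ce^{-2\nu|y|},\qquad \cK(Wv)\le Ce^{-\nu|y|}\ell(v).
\]
So Lemma \ref{kernel} and the formula for $V_y$ in \eqref{UV} give, for $\|w\|_\infty\le M$,
\begin{equation}\label{inter}
|D^2V[w](W,v)|+|\partial_yD^2V[w](W,v)|\le Ce^{-\nu|y|}\big(\ell(v)+|v|\big).
\end{equation}

Let $s$ be one of the $s_j$. The linearized operator in the moving frame is
\[
\cA=s\partial_y+DV[W]:H^1_a\to L^2_a .
\]
Differentiating $sW_y+V[W]=0$ gives $\cA W_y=0$ and $\cA\,\partial_sW=-W_y$. Let $Z$ be the complex span of $W_y$ and $\partial_sW$. By \eqref{lin0}, the limiting operator $\cA_0=s\partial_y+DV[0]$ equals $\Sigma(\partial_y)$, where $\Sigma(\lambda)=s\lambda-b\lambda/(1-\lambda^2)$. For $0<a'<\kappa$ and $\lambda=i\xi-a'$,
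\begin{equation}\label{symb}
\operatorname{Re}\Sigma(\lambda)=-sa'+\frac{ba'(1-a'^2-\xi^2)}{|1-\lambda^2|^2}\le-a'\Big(s-\frac b{1-a'^2}\Big)<0 .
\end{equation}

\begin{proposition}\label{spec}
If $\omega\in\R$, $\sigma\in H^1_a$ and $(i\omega-\cA)\sigma\in Z$, then $\sigma\in Z$.
\end{proposition}

\begin{proof}
We pass to the variable $x$ of the wave, so that $\partial_y=p\,\partial_x$. The weighted spaces are unchanged because $x-y$ is bounded. Let $U_1=DU[W]\sigma$ and $V_1=DV[W]\sigma$. Linearizing \eqref{UV} gives
\[
U_1'=V_1+s\psi'\sigma,\qquad V_1'=U_1+\big(1+s\psi+(b-1)\mu_c\big)\sigma .
\]
Therefore $\eta=p\sigma+U_1/s\in H^1_a$ satisfies
\begin{equation}\label{fact}
s\eta'=\cA\sigma,\qquad \eta-\eta''=\cN\sigma .
\end{equation}

\emph{The case $\omega=0$.} By \eqref{Weq} and \eqref{EL}, $\int F'(W)\sigma\,dy=-\int g\sigma\,dx$. This functional annihilates the range of $\cA$, since $\int g\eta'\,dx=-\int\psi'\cN\sigma\,dx=0$. It vanishes on $W_y$, but not on $\partial_sW$, by Lemma \ref{VK}. So $\cA\sigma$ is a multiple of $W_y$. After adding a multiple of $\partial_sW$ to $\sigma$, we may assume that $\cA\sigma=0$. Then $\eta$ is a constant in $L^2_a$, so $\eta=0$ and $\cN\sigma=0$. Solutions independent of $\psi'$ grow at $+\infty$. Hence $\sigma$ is a multiple of $\psi'=-W_y$.

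\emph{The case $\omega\ne0$.} Since $i\omega-\cA$ is invertible on $Z$, we may assume that $\cA\sigma=i\omega\sigma$. With $\tau=\omega/s$, \eqref{fact} gives $\eta'=i\tau\sigma$ and
\begin{equation}\label{ode}
i\tau(\eta-\eta'')=\cN\eta' .
\end{equation}
In particular $\eta$ is smooth. We first show that it decays at both ends.

The characteristic equation of \eqref{ode} at $\pm\infty$ is the cubic $\Sigma(\lambda)=i\omega$. It has exactly one imaginary root $i\xi_0$, which is simple and nonzero, because $\frac d{d\xi}\operatorname{Im}\Sigma(i\xi)\ge s-b$. The roots are symmetric under $\lambda\mapsto-\bar\lambda$. So by \eqref{symb} the other two satisfy $\operatorname{Re}\lambda_-\le-\kappa$ and $\operatorname{Re}\lambda_+\ge\kappa$. The coefficients of \eqref{ode} converge exponentially. By Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL}, at each end there is a basis of solutions with $(\eta,\eta',\eta'')=e^{\lambda x}((1,\lambda,\lambda^2)+o(1))$, one for each root. Since $\eta\in L^2_a$, only $\lambda_-$ occurs at $+\infty$, and $\lambda_-$ does not occur at $-\infty$. Let $C_0$ be the coefficient of the oscillating solution at $-\infty$.

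Multiplying \eqref{ode} by $\bar\eta'$ and taking imaginary parts shows that
\[
\operatorname{Im}(p\eta''\bar\eta')+\frac\tau2\big(|\eta|^2-|\eta'|^2\big)
\]
is constant. Its limit at $+\infty$ is zero. Its limit at $-\infty$ is $|C_0|^2\xi_0\big(\xi_0^2+\frac{\tau}{2\xi_0}(1-\xi_0^2)\big)$. The last bracket is positive, because $\tau/\xi_0=1-\frac{b}{s(1+\xi_0^2)}\in(0,1)$. Hence $C_0=0$, and $\eta$ and its first three derivatives are $O(e^{-\kappa|x|})$.

By \eqref{ode},
\[
\operatorname{Re}\int\frac{\psi'}{g}\,\overline{(\eta-\eta'')}\,\cN\eta'\,dx=\operatorname{Re}\Big(i\tau\int\frac{\psi'}g|\eta-\eta''|^2dx\Big)=0 .
\]
Proposition \ref{virial}, applied to $\operatorname{Re}\eta$ and $\operatorname{Im}\eta$, now gives $\eta=C_1\psi$. Then \eqref{ode} reads $i\tau C_1g=0$. Thus $\eta=0$ and $\sigma=0$.
\end{proof}

Fix real functions $\varphi_1,\varphi_2\in C_c^\infty(\R)$ that are biorthogonal to $W_y,\partial_sW$.

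\begin{corollary}\label{smooth}
Let $\sigma\in L^2(\R;H^1_a)$, $z\in L^2(\R;Z)$ and $G\in L^2(\R;L^2_a)$ satisfy
\[
\sigma_t=\cA\sigma+z+G,\qquad\langle\sigma(t),\varphi_1\rangle=\langle\sigma(t),\varphi_2\rangle=0 .
\]
Then $\int_\R\|\sigma\|_a^2\,dt\le C\int_\R\|G\|_a^2\,dt$.
\end{corollary}

\begin{proof}
By Plancherel's theorem in $t$, it suffices to prove
\[
\|\sigma\|_a\le C\|(i\omega-\cA)\sigma-z\|_a
\]
for all $\omega\in\R$, $z\in Z$ and $\sigma\in H^1_a$ orthogonal to $\varphi_1,\varphi_2$. If this fails, there are such triples with $\|\sigma_n\|_a=1$ and $(i\omega_n-\cA)\sigma_n-z_n\to0$. Testing with $\varphi_1,\varphi_2$ shows that $z_n$ is bounded. The operator $\cA-\cA_0=\int_0^1D^2V[\tau W](W,\cdot)\,d\tau$ is compact on $L^2_a$, by \eqref{inter} and Rellich's theorem. So $(i\omega_n-\cA_0)\sigma_n$ converges in $L^2_a$ along a subsequence.

After conjugation by $e^{ay}$, the inverse of $i\omega-\cA_0$ is the Fourier multiplier $(i\omega-\Sigma(i\xi-a))^{-1}$. It is uniformly bounded by \eqref{symb}, and it tends to zero strongly as $|\omega|\to\infty$. Since $\|\sigma_n\|_a=1$, the sequence $\omega_n$ is bounded. Along a further subsequence, $\omega_n\to\omega$ and $\sigma_n\to\sigma$ in $H^1_a$, with $(i\omega-\cA)\sigma\in Z$. Proposition \ref{spec} gives $\sigma\in Z$. Orthogonality then gives $\sigma=0$, a contradiction.
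\end{proof}

\section{Asymptotic stability analysis}\label{s4}

We first prove that a train persists. We then show that the perturbation decays near each wave, and finally that no energy remains between the waves. Set
\[
s_0=b+\frac\theta2,\qquad q=\frac14\min\{\theta,\ s_1-s_0,\dots,s_N-s_{N-1}\},\qquad \Psi_a(y)=\frac1{1+e^{-ay}} .
\]
Note that $|\Psi_a''|\le a\Psi_a'$ and that $\Psi_a'$ is comparable to $ae^{-a|y|}$. The parameters are chosen in the following order: $a$ small, a cutoff radius $R$ large, a distance $\alpha$ small, and then $\delta$ small and $L$ large.

\subsection{Monotonicity and orbital stability of trains}
By Appendix \ref{app}, $f(w)_t+J(w)_y=0$, where
\[
J(w)=(1-e^w)U[w]-h(w).
\]

\begin{lemma}\label{flux}
Let $w\in H^1$ with $\|w\|_\infty\le M$, and let $\chi>0$ be bounded with $|\chi'|\le a'\chi$, $a'\le\nu$. Then, with $C$ independent of $a'$,
\[
-\Big(\frac b8+Ca'\Big)\int\chi f(w)-C\int\chi|w|^3\le\int\chi J(w)\le(b+Ca')\int\chi f(w)+C\int\chi|w|^3 .
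\]
\end{lemma}

\begin{proof}
By \eqref{lin0} and Lemma \ref{kernel},
\[
J(w)=b\,wKw-\tfrac b2w^2+O\big(|w|^3+w^2\cK w+|w|\cK(w^2)\big).
\]
Let $\tilde w=\sqrt\chi\,w$. The kernel of $\sqrt\chi K\chi^{-1/2}-K$ is bounded by $Ca'e^{-|y-y'|/2}$. So, up to errors $O(a'\int\chi f+\int\chi|w|^3)$, we have $\int\chi J=b\langle\tilde w,(K-\frac12)\tilde w\rangle$ and $\int\chi f=\frac12\|\tilde w\|_{H^1}^2$. The ratio of the symbols of these two forms is $b(1-\xi^2)/(1+\xi^2)^2\in[-b/8,b]$.
\end{proof}

Define $\cE(t,Y)=\int\Psi_a(y-Y)f(w(t,y))\,dy$. Along a Lipschitz path $Y(t)$, its derivative is $\int\Psi_a'(y-Y)(J-\dot Yf)\,dy$. Suppose that $w(t)$ is within $\alpha$ of $\sum_jW_{s_j}(\cdot-y_j)$ in $H^1$. Then $|w|^3\le\alpha w^2+C\sum_je^{-2\nu|y-y_j|}$. For small $a$ and $\alpha$, Lemma \ref{flux} gives
\begin{align}
\frac d{dt}\cE(t,Y(t))&\le C\sum_{j=1}^Ne^{-a|Y-y_j|}&&\text{if }\dot Y\ge b+\frac\theta4,\label{mon1}\\
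\frac d{dt}\cE(t,Y(t))&\ge-C\sum_{j=1}^Ne^{-a|Y-y_j|}&&\text{if }\dot Y\le-\frac b8-\frac\theta4.\label{mon2}
\end{align}

\begin{proposition}\label{train}
For every small $\alpha>0$ there are $\delta,L>0$ with the following property. If $\|w(0)-\sum_jW_{s_j}(\cdot-y_j^0)\|_{H^1}<\delta$ and $y_{j+1}^0-y_j^0>L$, then there are $C^1$ functions $y_j(t)$ such that, for all $t\ge0$,
\begin{equation}\label{tr}
\Big\|w(t)-\sum_jW_{s_j}(\cdot-y_j(t))\Big\|_{H^1}\le\alpha,\quad|\dot y_j-s_j|\le C\alpha,\quad y_{j+1}-y_j\ge\alpha^{-1}+2qt .
\end{equation}
\end{proposition}

\begin{proof}
In this proof, $o(1)$ tends to zero as $\delta\to0$ and $L\to\infty$, uniformly in $t$. By the implicit function theorem we can write $w=\sum_jW_j+v$, with $W_j=W_{s_j}(\cdot-y_j(t))$, $\langle v,\partial_yW_j\rangle=0$ and $\|v(0)\|_{H^1}=o(1)$. We work on the maximal interval where $\|v\|_{H^1}\le\alpha$ and all gaps are at least $L/2$. There
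\[
v_t=V[w]-\sum_jV[W_j]+\sum_j(\dot y_j-s_j)\partial_yW_j .
\]
Differentiating the orthogonality conditions gives $|\dot y_j-s_j|\le C\|v\|_{H^1}+o(1)$. So the gaps are at least $L-1+2qt$. It remains to show that $\|v\|_{H^1}=o(1)$.

For $2\le j\le N$ let $Y_j=(y_{j-1}+y_j)/2$, and put $Y_1=-\infty$, $Y_{N+1}=+\infty$. Set
\[
\chi_j(y)=\int_{Y_j}^{Y_{j+1}}\Psi_a'(y-Y)\,dY,\qquad D_j(t)=\cE(0,Y_j(0))-\cE(t,Y_j(t)).
\]
Then $\sum_j\chi_j=1$, $|\chi_j'|\le a\chi_j$ and $D_1=D_{N+1}=0$. By \eqref{mon1}, $D_j\ge-o(1)$. Expanding $\int\chi_jf(w)$ about $W_j$ gives
\begin{equation}\label{Dj}
\langle F'(W_j),v\rangle=D_{j+1}-D_j+O(\|v\|_{H^1}^2)+o(1).
\end{equation}
In particular $|D_j|\le C\alpha+o(1)$.

Let $\Lambda=\sum_j\int\chi_j(s_jf(w)-h(w))$. Conservation of $H$ gives
\[
\Lambda(t)-\Lambda(0)=-\sum_{j\ge2}(s_j-s_{j-1})D_j .
\]
On the other hand, Taylor expansion and \eqref{EL} give
\[
\Lambda(t)-\Lambda(0)=\frac12\sum_j\big\langle\cL_j\sqrt{\chi_j}\,v,\sqrt{\chi_j}\,v\big\rangle+O\big((a+\alpha)\|v\|_{H^1}^2\big)+o(1),
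\]
where $\cL_j$ is $\cL_{s_j}$ translated to $y_j$. By \eqref{coer} and \eqref{Dj},
\[
c_*\|v\|_{H^1}^2\le\sum_{j\ge2}\big(CD_j^2-(s_j-s_{j-1})D_j\big)+o(1).
\]
Since $-o(1)\le D_j\le C\alpha+o(1)$ and $\alpha$ is small, the right side is at most $o(1)$.
\end{proof}

\subsection{Decay of the perturbation near each wave}\label{sdec}
Assume \eqref{tr}, fix $j$, and write $s=s_j$, $W=W_s$. The implicit function theorem gives $C^1$ functions $\tilde s(t)$ and $\rho(t)$, with $|\tilde s-s|+|\rho-y_j|\le C\alpha$, such that
\[
v(t,y):=w(t,y+\rho(t))-W_{\tilde s(t)}(y)
\]
is orthogonal to $\varphi_1$ and $\varphi_2$. Only the $j$th wave has been subtracted, so $v$ is bounded in $H^1$ but need not be small. Write $\ell=\ell(v(t))$. By \eqref{tr},
\begin{equation}\label{vsm}
\ell\le C\alpha,\qquad|v|\le C\alpha+Ce^{a|y|/2}e^{-aqt}.
\end{equation}
When $N=1$, all terms containing $e^{-aqt}$ are absent, here and below. The equation for $v$ is
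\begin{equation}\label{veq}
v_t=\dot\rho v_y+V[W_{\tilde s}+v]-V[W_{\tilde s}]+\tilde z,\qquad
\tilde z=(\dot\rho-\tilde s)\partial_yW_{\tilde s}-\dot{\tilde s}\,\partial_sW_{\tilde s}.
\end{equation}
Testing with $\varphi_1,\varphi_2$ gives a linear system for $(\dot\rho-\tilde s,\dot{\tilde s})$ with matrix $\operatorname{diag}(1,-1)+O(\alpha)$. Hence
\begin{equation}\label{mod}
|\dot\rho-\tilde s|+|\dot{\tilde s}|\le C\ell .
\end{equation}

\begin{proposition}\label{local}
If $\alpha$ is small enough, then $\int_0^\infty\ell^2dt<\infty$, and $v(t)\to0$ in $H^1_{\rm loc}$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Let $\mathcal X=\int_0^T\ell^2dt$ with $T>2$. Constants do not depend on $T$ or $\alpha$, and only those written $C_R$ depend on $R$.

\emph{Step 1: the energy ahead of the wave.} Write \eqref{veq} as $v_t=\dot\rho v_y+V[v]+G_0$, where
\[
G_0=\tilde z+\int_0^1\!\!\int_0^1D^2V[\tau W_{\tilde s}+\tau'v](W_{\tilde s},v)\,d\tau\,d\tau' .
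\]
By \eqref{inter} and \eqref{mod}, $|G_0|+|\partial_yG_0|\le Ce^{-\nu|y|}(\ell+|v|)$. Let $\Psi=\Psi_{a'}(\cdot-R)$ with $a'\in\{2a,4a\}$ and $R\ge0$. Since $v(t,\cdot-\rho(t))$ is $C^1$ with values in $H^1$, identity \eqref{A1} gives
\begin{equation}\label{en0}
\frac d{dt}\int\Psi f(v)=\int\Psi'\big(J(v)-\dot\rho f(v)\big)+\int\Psi\big(v_y\,\partial_yG_0+e^v(e^v-1)G_0\big).
\end{equation}
We have $\dot\rho=s+O(\alpha)$ and $s>b$. So by Lemma \ref{flux} and \eqref{vsm}, the first integral on the right is at most $-2c_*\int\Psi'f(v)+C_Re^{-aqt}$. The second is at most
\[
c_*\int\Psi'f(v)+C\int\frac{\Psi^2}{\Psi'}\,e^{-2\nu|y|}(\ell^2+v^2).
\]
Since $\Psi^2/\Psi'=e^{a'(y-R)}/a'$ and $a'\le\nu$, we obtain
\begin{equation}\label{en1}
\frac d{dt}\int\Psi f(v)+c_*\int\Psi'f(v)\le Ce^{-a'R}\ell^2+C_Re^{-aqt}.
\end{equation}
We integrate this with the parameters $(2a,0)$ and $(4a,R)$:
\begin{align}
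\int_0^T\!\!\int e^{-2a|y|}(v^2+v_y^2)\,dy\,dt&\le C+C\mathcal X,\label{en2}\\
\int_0^T\!\!\int e^{-4a|y-R|}(v^2+v_y^2)\,dy\,dt&\le C_R+Ce^{-4aR}\mathcal X.\label{en3}
\end{align}

\emph{Step 2: the linear estimate.} Now write \eqref{veq} as
\begin{equation}\label{vlin}
v_t=\cA v+z+G_1,\qquad z=(\dot\rho-\tilde s)W_y-\dot{\tilde s}\,\partial_sW\in Z .
\end{equation}
By Lemma \ref{kernel} and \eqref{mod},
\begin{equation}\label{G1}
|G_1|\le C\alpha\big(|v_y|+\cK v+e^{-\nu|y|}\ell\big)+C\cK(v^2).
\end{equation}
Let $\zeta=\zeta_0(\cdot-R)$, where $\zeta_0$ is a smooth cutoff equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Take $R$ so large that $\zeta=1$ on the supports of $\varphi_1,\varphi_2$. Then $\zeta v$ is orthogonal to $\varphi_1,\varphi_2$, its $H^1_a$ norm is at most $C_R$, and
\[
(\zeta v)_t=\cA(\zeta v)+z+\zeta G_1-(1-\zeta)z-[\cA,\zeta]v .
\]
We estimate the last three terms. Since $\zeta e^{ay}\le C_Re^{-a|y|}$, \eqref{G1}, \eqref{vsm} and \eqref{en2} give
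\[
\int_0^T\|\zeta G_1\|_a^2\,dt\le C_R+C_R\alpha^2\mathcal X .
\]
By \eqref{mod}, $\|(1-\zeta)z\|_a\le Ce^{-aR}\ell$. For the commutator we use
\[
[\cA,\zeta]v=s\zeta'v+(1-\zeta)DV[W](\zeta v)-\zeta\,DV[W]\big((1-\zeta)v\big).
\]
By Lemma \ref{kernel}, the last two terms are bounded by $Ce^{-3\nu|y-R|}\int e^{-3\nu|y'-R|}|v(y')|\,dy'$. Hence \eqref{en3} gives
\[
\int_0^T\|[\cA,\zeta]v\|_a^2\,dt\le Ce^{2aR}\int_0^T\!\!\int e^{-4a|y-R|}v^2\le C_R+Ce^{-2aR}\mathcal X .
\]
Apply Corollary \ref{smooth} to $\vartheta(t)\zeta v$, where $\vartheta$ is a cutoff supported in $[0,T]$, equal to $1$ on $[1,T-1]$, with $|\vartheta'|\le2$. The two end intervals contribute at most $C_R$, so
\[
\int_0^T\|\zeta v\|_a^2\,dt\le C_R+\big(Ce^{-2aR}+C_R\alpha^2\big)\mathcal X .
\]

\emph{Step 3: conclusion.} We have $\ell^2\le\|\zeta v\|_a^2+\int e^{-4a|y-R|}v^2$. With \eqref{en3} this yields
\[
\mathcal X\le C_R+\big(Ce^{-2aR}+C_R\alpha^2\big)\mathcal X .
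\]
Choose first $R$ and then $\alpha$ so that the bracket is at most $1/2$. Then $\mathcal X$ is bounded uniformly in $T$. By \eqref{en2}, the function $t\mapsto\int\Psi_{2a}'f(v)\,dy$ is integrable. Its derivative is bounded, by \eqref{en0} with $\Psi_{2a}'$ in place of $\Psi$. So it tends to zero.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
The following lemma transfers convergence between the two coordinates.

\begin{lemma}\label{transfer}
Let $w_n\in H^1$ be bounded in $L^\infty$, and let $P_n'=e^{w_n}$ and $m_n\circ P_n=e^{-bw_n}$. Suppose that $y_{j+1}^n-y_j^n\to\infty$, and put $x_j^n=P_n(y_j^n)$. Let $\Omega_n$ be open sets with $\operatorname{dist}(y_j^n,\R\setminus\Omega_n)\to\infty$ for each $j$. Then, for any speeds $c_j=1+s_j>1+b$,
\[
\Big\|w_n-\sum_jW_{s_j}(\cdot-y_j^n)\Big\|_{H^1(\Omega_n)}\to0\iff\|m_n-\cT(\mathbf c,\mathbf x^n)\|_{H^1(P_n(\Omega_n))}\to0 .
\]
\end{lemma}

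\begin{proof}
The left statement is equivalent to the following two conditions:
\begin{enumerate}
\item $w_n(\cdot+y_j^n)\to W_{s_j}$ in $H^1_{\rm loc}$ for every $j$;
\item the $H^1$ norm of $w_n$ on $\Omega_n\setminus\bigcup_j[y_j^n-R,y_j^n+R]$ tends to zero as $n\to\infty$ and then $R\to\infty$.
\end{enumerate}
The right statement is equivalent to the analogous conditions on $m_n-1$. The two versions of (2) agree because the $P_n$ are uniformly bi-Lipschitz. Either version of (1) implies that $P_n(y+y_j^n)-x_j^n\to\int_0^ye^{W_{s_j}}$ in $C^1_{\rm loc}$, together with the inverse maps. The other version follows by composition.
\end{proof}

By Lemma \ref{transfer} with $\Omega_n=\R$, the hypotheses of Theorem \ref{th1} with $\delta$ small and $L$ large imply those of Proposition \ref{train}. So \eqref{tr} holds, and Proposition \ref{local} applies to every wave. Call the parameters of the $j$th wave $\tilde s_j$ and $\rho_j$. Put $y_0(t)=s_0t$. From now on $R>0$ is arbitrary.

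\emph{The energy between the waves.} Let $1\le j\le N$ and take $t_1$ so large that $y_j(t_1)-y_{j-1}(t_1)\ge2R$. On $[t_1,t_2]$ consider the path
\[
Y(t)=\min\big\{y_j(t)-R-q(t-t_1),\ y_{j-1}(t)+R+q(t_2-t)\big\}.
\]
It satisfies $\dot Y\ge b+\theta/4$. Since $\dot y_j-\dot y_{j-1}\ge2q$, its distance to every wave is at least $R+q\min(t-t_1,t_2-t)$. For large $t_2$ it starts at $y_j(t_1)-R$ and ends at $y_{j-1}(t_2)+R$. Integrate \eqref{mon1}, and let $t_2\to\infty$ and then $t_1\to\infty$. This gives
\[
\limsup_{t\to\infty}\cE(t,y_{j-1}+R)\le\liminf_{t\to\infty}\cE(t,y_j-R)+Ce^{-aR}.
\]
On the other hand, $\cE(t,y_j-R)\le\cE(t,y_{j-1}+R)$ for large $t$. Thus all limit points of these two functions lie in one interval of length $Ce^{-aR}$. Taking their difference, we find
\begin{equation}\label{gap}
\limsup_{t\to\infty}\int_{y_{j-1}+R}^{y_j-R}f(w)\,dy\le Ce^{-aR}.
\end{equation}

\emph{The exterior regions.} On $[0,t_2]$, use \eqref{mon1} with $Y=y_N+R+q(t_2-t)$, and \eqref{mon2} with $Y=-(b/8+\theta/4)t-\theta t_2/4$. As $t_2\to\infty$, the starting points tend to $+\infty$ and $-\infty$ respectively. Hence
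\begin{equation}\label{ext}
\limsup_{t\to\infty}\cE(t,y_N+R)\le Ce^{-aR},\qquad\lim_{t\to\infty}\int_{-\infty}^{-(b/8+\theta/2)t}f(w)\,dy=0 .
\end{equation}

\emph{Convergence of the speeds.} By Proposition \ref{local}, as $t\to\infty$,
\[
\cE(t,y_j-R)-\cE(t,y_j+R)=F(W_{\tilde s_j(t)})+O(e^{-aR})+o(1).
\]
We have shown that the limit points of each term on the left lie in an interval of length $Ce^{-aR}$. Since $R$ is arbitrary, $F(W_{\tilde s_j(t)})$ converges. By Lemma \ref{VK}, $\tilde s_j(t)$ tends to a limit $s_j^+=s_j+O(\alpha)$. By \eqref{mod}, $\dot\rho_j\to s_j^+$. Combining Proposition \ref{local}, \eqref{gap} and \eqref{ext}, we get
\[
\Big\|w(t)-\sum_jW_{s_j^+}(\cdot-\rho_j(t))\Big\|_{H^1(\Omega(t))}\to0,\qquad
\Omega(t)=\R\setminus\Big[-\Big(\frac b8+\frac{2\theta}3\Big)t,\Big(b+\frac{2\theta}3\Big)t\Big].
\]

\emph{Return to the variable $x$.} Put $c_j^+=1+s_j^+$ and $x_j(t)=x(t,\rho_j(t))$. By \eqref{xy}, $x(t,\Omega(t))$ contains $\R\setminus\mathcal C_\theta(t)$ for large $t$. So Lemma \ref{transfer} gives the second limit in \eqref{asy}. The same lemma and \eqref{tr} give \eqref{orb} if $\alpha$ is small enough. Finally,
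\begin{equation}\label{xdot}
\dot x_j=1+\big(U[w]+\dot\rho_je^w\big)\big|_{y=\rho_j},
\end{equation}
while $U[W_s]+se^{W_s}=s$ by \eqref{Weq}. Local convergence and Lemma \ref{kernel} therefore give $\dot x_j\to c_j^+$. \qed

\subsection{Proof of Theorem \ref{th2}}
We use Section \ref{sdec} with $N=1$ and any admissible $\theta$. Let $B(t)=\int e^{2ay}f(v)\,dy$. By assumption $m_0^{1/b}-1$ is integrable on $(0,\infty)$. So $x(0,y)-y$ is bounded for $y>0$, and $B(0)<\infty$.

Integrate \eqref{en1} with $a'=2a$, multiply by $e^{2aR}$, and let $R\to\infty$. Monotone convergence gives
\begin{equation}\label{B}
B(t_2)+c_*\int_{t_1}^{t_2}B\,dt\le B(t_1)+C\int_{t_1}^{t_2}\ell^2dt .
\end{equation}
By Proposition \ref{local}, $B$ is bounded and integrable. Since $\ell^2\le CB$, Gronwall's inequality gives $B(t_2)\le CB(t_1)$ for $0\le t_2-t_1\le1$.

By \eqref{G1}, $\|G_1\|_a^2\le C\alpha^2B$. Apply Corollary \ref{smooth} to $\vartheta(t)v$, using \eqref{vlin}, where $\vartheta=0$ for $t\le t_1$ and $\vartheta=1$ for $t\ge t_1+1$. We obtain
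\[
\int_{t_1}^\infty\ell^2dt\le CB(t_1)+C\alpha^2\int_{t_1}^\infty B\,dt .
\]
For small $\alpha$, inserting this in \eqref{B} gives $\int_{t_1}^\infty B\le CB(t_1)$ for all $t_1\ge0$. So $\int_t^\infty B$ decays exponentially, and so does $B(t)\le C\int_{t-1}^\infty B$. Thus $B(t)\le Ce^{-4\beta t}$, where $\beta\in(0,a/2]$ does not depend on $m_0$. From here on $C$ may depend on $m_0$.

Let $W^+=W_{s_1^+}$, $c^+=c_1^+$ and $v^+=w(t,\cdot+\rho)-W^+$. By \eqref{mod} and \eqref{xdot}, there is $x^+$ such that
\begin{equation}\label{rate}
\|v^+\|_{H^1_a}+|x_1(t)-c^+t-x^+|\le Ce^{-2\beta t}.
\end{equation}
Put $P(y)=\int_0^ye^{W^++v^+}$, $P^+(y)=\int_0^ye^{W^+}$ and $D=m(t,\cdot+x_1(t))-\mu_{c^+}$. Then
\[
D\circ P=\big(e^{-b(W^++v^+)}-e^{-bW^+}\big)+\big(\mu_{c^+}\circ P^+-\mu_{c^+}\circ P\big).
\]
The numbers $P(y)$ and $P^+(y)$ have the same sign and modulus at least $e^{-M}|y|$. They differ by at most $Ce^{a|y|}\|v^+\|_a$. Since $4a\le\kappa e^{-M}$, it follows that
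\[
(|D|+|D_x|)\circ P\le C\big(|v^+|+|v_y^+|+e^{-2a|y|}\|v^+\|_a\big).
\]
We also have $P(y)\le y+C$ for $y\ge0$ and $P(y)\le y+C\sqrt{|y|}$ for $y<0$. Use \eqref{rate} on $y\ge-t$ and the uniform $H^1$ bound on $y<-t$. This gives
\[
\|e^{ax}D\|_{H^1}\le Ce^{C\sqrt t}\big(e^{-2\beta t}+e^{-at}\big)\le Ce^{-\beta t}.
\]
By \eqref{rate} and the smoothness of $\mu_{c^+}$, we may replace $x_1(t)$ by $c^+t+x^+$. \qed

\appendix
\section{Conservation of the functionals $F$ and $H$}\label{app}

Let $w\in H^1$ be arbitrary, and write $U=U[w]$, $V=V[w]$. By \eqref{UV},
\begin{equation}\label{A1}
w_yV_y+e^w(e^w-1)V=(e^w)_yU+h(w)_y+(e^w-1)U_y=-J(w)_y,
\end{equation}
and
\[
h'(w)V=(V_y-e^wU)V=\tfrac12(V^2-U^2)_y .
\]
If $w_t=V[w]$, the left sides are $f(w)_t$ and $h(w)_t$. Both fluxes belong to $W^{1,1}(\R)$, so $F$ and $H$ are constant in time.

\end{document}
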